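\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[english]{babel}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of stochastic selection for a Stratonovich SDE with power non-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pavlyukevich and Shevchenko showed that for $\alpha\in(0,1)$ the solutions of
$\di X^\e=|X^\e|^\alpha\circ\di B+\e\,\di W$ converge, as $\e\to0$, to the symmetric solution of the unperturbed equation.
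We prove this theorem in about a page of textbook stochastic calculus. The main simplification is that the occupation time
formula identifies the It\^o--Stratonovich correction directly. We also give short proofs of strong existence and uniqueness
for the perturbed equation, and show that the bracket $[|X^\e|^\alpha,B]$ need only be assumed to have locally finite variation
rather than to be absolutely continuous.
\end{abstract}

\section{Introduction}

\cite{CherstvyCM-13} modelled diffusion in a heterogeneous medium by the Stratonovich equation
\begin{equation}
\label{e:main}
X_t=x+\int_0^t|X_s|^\alpha\circ\di B_s,
\end{equation}
where $B$ is a standard Brownian motion. Its It\^o counterpart is the classical example of non-uniqueness due to
\cite{Girsanov-62}. We fix $\alpha\in(0,1)$ and $x\in\bR$, and write $(y)^a:=|y|^a\sign y$, with $(0)^a:=0$.

Equation \eqref{e:main} has many solutions. The ordinary chain rule suggests the \emph{benchmark} solution
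\begin{equation}
\label{e:benchmark}
X^0_t=\Big((1-\alpha)B_t+(x)^{1-\alpha}\Big)^{\frac1{1-\alpha}},
\end{equation}
where both powers are signed. \cite{PavShe-20} showed that the same power transformation of a skew Brownian motion gives a solution
too, whatever the skewness. Other interpretations of the noise are studied by \cite{CarPav-25}.

For ordinary differential equations, one can choose among solutions by adding a small noise and letting it vanish,
see \cite{BaficoB-82}. \cite{PavShe-23} carried this out for \eqref{e:main}. They considered the equation
\begin{equation}
\label{e:strat}
X^\e_t=x+\int_0^t|X^\e_s|^\alpha\circ\di B_s+\e W_t,
\end{equation}
with a Brownian motion $W$ independent of $B$, and proved the \emph{selection theorem} $X^\e\to X^0$
(Theorem 2.11 there; we use the numbering of the arXiv version). We know of no other proof.

The longest part of their argument is the passage from \eqref{e:strat} to its It\^o form. It uses a decomposition of the
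squared Lamperti transform of $X^\e$ along two nested partitions, a comparison with a squared Bessel process,
bounds on negative moments, and a sequence of excursion stopping times (Lemmas 4.3--4.5 there).

The purpose of this paper is to give a proof without these steps. Since $\di[X^\e]_t\geq\e^2\,\di t$, the occupation time formula
shows at once that the zeros of $X^\e$ form a Lebesgue null set. Off this set the correction term has its classical derivative,
and an absolutely continuous function is determined by its derivative almost everywhere.
After this we keep the idea of \cite{PavShe-23} that the Lamperti transform of $X^\e$ is a Brownian motion,
to be compared with $B$ by Doob's inequality. The resulting expectation tends to zero by bounded convergence, with no estimates of Gaussian densities.
The complete proof consists of Lemma~\ref{l:lamperti}, Lemma~\ref{l:ac} and Section~\ref{s:selection}. It uses neither existence nor uniqueness of solutions.

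Sections~\ref{s:wellposed} and~\ref{s:equiv} are not needed for the selection theorem. They recover the well-posedness of \eqref{e:strat}
by short arguments based on one elementary inequality, and under a weaker assumption on the bracket.
We do not discuss the weak existence result of \cite{PavShe-23} for $\alpha\leq0$, which plays no role in the selection problem.

\section{Preliminaries and main results}

Let $(B,W)$ be a two-dimensional standard Brownian motion on a stochastic basis $(\Omega,\mathscr F,\bF,\P)$ satisfying the usual conditions.
We abbreviate uniform convergence on compacts in probability by u.c.p.

Fix a sequence of deterministic, locally finite partitions $D_n=\{0=t_0<t_1<\cdots\}$ of $[0,\infty)$ with mesh tending to zero.
For a continuous process $Z$ put $\Delta_kZ=Z_{t_{k+1}}-Z_{t_k}$ and
\[
Q^n_t(Z)=\sum_{t_k\in D_n,\ t_k<t}\Delta_kZ\,\Delta_kB .
\]
The bracket $[Z,B]$ is the u.c.p.\ limit of $Q^n(Z)$, if it exists. For a semimartingale $Z$ it does exist and is the usual
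covariation \citep[Theorem II.23]{Protter-04}. For adapted $Z$, the Stratonovich integral is
$\int_0^tZ_s\circ\di B_s=\int_0^tZ_s\,\di B_s+\frac12[Z,B]_t$.

For $\e\geq0$ we set
\[
\sigma(y)=|y|^\alpha,\qquad \sigma_\e(y)=\sqrt{|y|^{2\alpha}+\e^2},\qquad b(y)=\frac\alpha2(y)^{2\alpha-1}.
\]
The functions $\sigma$ and $\sigma_\e$ are locally absolutely continuous, and $\sigma\sigma'=\sigma_\e\sigma_\e'=2b$ away from the origin.
The formal It\^o version of \eqref{e:strat} is
\begin{equation}
\label{e:ito}
X^\e_t=x+\int_0^t\sigma(X^\e_s)\,\di B_s+\int_0^tb(X^\e_s)\,\di s+\e W_t .
\end{equation}

\begin{dfn}
A \emph{solution} of \eqref{e:strat} or \eqref{e:ito} is a continuous $\bF$-adapted process for which all terms of the equation exist
and the equation holds a.s. It is \emph{strong} if it is adapted to the augmented filtration of $(B,W)$.
As in \cite{PavShe-23}, an \emph{It\^o semimartingale solution} of \eqref{e:strat} is a solution whose bracket $[\sigma(X^\e),B]$
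is absolutely continuous in $t$.
\end{dfn}

The first two theorems concern a fixed $\e>0$. They contain Theorems 2.6--2.8 and 2.10 of \cite{PavShe-23}.

\begin{thm}
\label{t:wellposed}
Equation \eqref{e:ito} has a strong solution, and any two of its solutions are indistinguishable.
\end{thm}

\begin{thm}
\label{t:equiv}
A process $X^\e$ solves \eqref{e:ito} if and only if it solves \eqref{e:strat} and $[\sigma(X^\e),B]$ has locally finite variation.
In this case the bracket is absolutely continuous.
\end{thm}

The main result is the selection theorem.

\begin{thm}
\label{t:selection}
For each $\e>0$, let $X^\e$ be a solution of \eqref{e:ito} or an It\^o semimartingale solution of \eqref{e:strat}.
Then $X^\e\to X^0$ in u.c.p.\ as $\e\to0$, where $X^0$ is given by \eqref{e:benchmark}.
\end{thm}

By Theorem~\ref{t:equiv}, the conclusion extends to all solutions of \eqref{e:strat} whose bracket has locally finite variation.

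We shall use two standard facts about a continuous semimartingale $Z$ with local times $L^a_t(Z)$,
see Theorem 1.5, Corollary 1.6 and Theorem 1.7 in Chapter VI of \cite{RevuzYor05}.
\begin{enumerate}
\item \emph{Occupation time formula.} Almost surely, for all $t\geq 0$ and all Borel $\varphi\geq0$,
\[
\int_0^t\varphi(Z_s)\,\di[Z]_s=\int_\bR\varphi(a)L^a_t(Z)\,\di a .
\]
The function $a\mapsto L^a_t(Z)$ is c\`adl\`ag with compact support, and hence bounded.
\item \emph{It\^o's formula} holds in its usual form for every $f\in C^1(\bR)$ with locally absolutely continuous derivative.
In particular, $[f(Z),B]_t=\int_0^tf'(Z_s)\,\di[Z,B]_s$ for such $f$.
\end{enumerate}

All solutions in the three theorems have the form
\begin{equation}
\label{e:form}
X=x+M+A,\qquad M_t=\int_0^t\sigma(X_s)\,\di B_s+\e W_t,
\end{equation}
where $\e>0$ and $A$ is a continuous adapted process of locally finite variation with $A_0=0$.
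For any such process, $\di[X,B]_t=\sigma(X_t)\,\di t$ and $\di[X]_t=\sigma_\e(X_t)^2\,\di t\geq\e^2\,\di t$.
The occupation time formula therefore gives, a.s.\ for all $t\geq0$,
\begin{equation}
\label{e:occ}
\int_0^t\bI(X_s=0)\,\di s=0\qquad\text{and}\qquad\int_0^t|X_s|^{-\lambda}\,\di s<\infty,\quad\lambda<1 .
\end{equation}
In particular, $\int_0^t|b(X_s)|\,\di s<\infty$.

\section{Analysis of the It\^o SDE \eqref{e:ito}}

For $\e\geq0$ define the Lamperti transform and its shifted inverse by
\[
F_\e(y)=\int_0^y\frac{\di z}{\sigma_\e(z)},\qquad\Phi_\e(w)=F_\e^{-1}\big(F_\e(x)+w\big).
\]
Since $\alpha<1$, both are increasing homeomorphisms of $\bR$. Note that $X^0=\Phi_0(B)$. For $\e>0$ let
\[
G_\e=\frac{\sigma}{\sigma_\e},\qquad H_\e=\frac{\e}{\sigma_\e},\qquad\text{so that}\quad G_\e^2+H_\e^2=1 .
\]
In this section and the next one, $\e>0$ is fixed and we write $X$ for $X^\e$.
The following representation is the one used in Section 3 of \cite{PavShe-23}.

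\begin{lem}
\label{l:lamperti}
For any continuous adapted process $X$,
\begin{equation}
\label{e:beta}
\beta_t=\int_0^tG_\e(X_s)\,\di B_s+\int_0^tH_\e(X_s)\,\di W_s
\end{equation}
is a standard Brownian motion. The process $X$ solves \eqref{e:ito} if and only if $X=\Phi_\e(\beta)$.
\end{lem}

\begin{proof}
Since $[\beta]_t=t$, the first claim is L\'evy's characterization. Equation \eqref{e:ito} reads
\[
\di X_t=\sigma_\e(X_t)\,\di\beta_t+b(X_t)\,\di t,\qquad X_0=x .
\]
The derivatives $F_\e'=1/\sigma_\e$ and $\Phi_\e'=\sigma_\e(\Phi_\e)$ are locally absolutely continuous, with
$F_\e''=-2b/\sigma_\e^3$ and $\Phi_\e''=2b(\Phi_\e)$ a.e.
If $X$ solves \eqref{e:ito}, the two drift terms in It\^o's formula for $F_\e(X)$ cancel, and $F_\e(X)=F_\e(x)+\beta$.
Conversely, if $X=\Phi_\e(\beta)$, then It\^o's formula for $\Phi_\e(\beta)$ is \eqref{e:ito}.
\end{proof}

\subsection{Proof of Theorem \ref{t:wellposed}}
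\label{s:wellposed}

For $\gamma\in(0,1)$ and $r\geq0$, the number $r^\gamma$ lies between $1$ and $r$. Taking $r=|z/y|$, we get
\begin{equation}
\label{e:elem}
\big||z|^\gamma-|y|^\gamma\big|\leq|y|^{\gamma-1}|z-y|,\qquad y\neq0,\ z\in\bR .
\end{equation}
The factor $|y|^{\gamma-1}$ involves only one of the two points, so \eqref{e:occ} controls it.

\emph{Uniqueness.} Like \cite{PavShe-23}, we use the local time method of \cite{LeGall-83}.
Let $X$ and $\widetilde X$ be two solutions, and put $R=F_\e(X)-F_\e(\widetilde X)$ and $V=(G_\e,H_\e)$.
By Lemma~\ref{l:lamperti}, $R$ is a square integrable martingale with $R_0=0$ and $\di[R]_t=|V(X_t)-V(\widetilde X_t)|^2\,\di t$.
The map $u\mapsto(u,\e)/\sqrt{u^2+\e^2}$ takes values in the unit circle and has Lipschitz constant $1/\e$. Hence, whenever $X_t\neq0$,
\[
|V(X_t)-V(\widetilde X_t)|^2\leq\frac2\e\,|\sigma(X_t)-\sigma(\widetilde X_t)|
\leq\frac2\e\,|X_t|^{\alpha-1}|X_t-\widetilde X_t|\leq K_t|R_t|,
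\]
where $K_t=\frac2\e|X_t|^{\alpha-1}\max\{\sigma_\e(X_t),\sigma_\e(\widetilde X_t)\}$.
The last inequality holds because $\sigma_\e(y)$ increases with $|y|$. By the occupation time formula and \eqref{e:occ},
\[
\int_0^\infty\frac{L^a_t(R)}a\,\di a=\int_0^t\frac{\bI(R_s>0)}{R_s}\,\di[R]_s\leq\int_0^tK_s\,\di s<\infty\quad\text{a.s.}
\]
Right continuity in $a$ forces $L^0_t(R)=0$. Tanaka's formula gives $\E|R_t|=\E L^0_t(R)=0$, so $X=\widetilde X$.

\emph{Existence.} By Lemma~\ref{l:lamperti}, the substitution $X=\Phi_\e(\beta)$ turns \eqref{e:ito} into the equivalent equation
\[
\di\beta_t=G_\e(\Phi_\e(\beta_t))\,\di B_t+H_\e(\Phi_\e(\beta_t))\,\di W_t,\qquad\beta_0=0 .
\]
Its coefficients are bounded and continuous, so it has a weak solution by Skorokhod's theorem.
We have just proved pathwise uniqueness on an arbitrary stochastic basis. By the Yamada--Watanabe theorem, these two properties imply strong existence.
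For both theorems see \citet[Theorem 5.4.22 and Corollary 5.3.23]{KarShr-91}.\qed

\section{Analysis of the Stratonovich SDE \eqref{e:strat}}

The next lemma is all that the selection theorem requires from this section.

\begin{lem}
\label{l:ac}
Every It\^o semimartingale solution $X$ of \eqref{e:strat} solves \eqref{e:ito}.
\end{lem}

\begin{proof}
The process $X$ has the form \eqref{e:form} with the absolutely continuous process $A=\frac12[\sigma(X),B]$.
For an integer $m\geq1$, choose $f\in C^2(\bR)$ with $f(y)=\sigma(y)$ for $|y|\geq1/m$. Along a subsequence, a.s.\ for all $t\geq0$,
\[
Q^n_t\big(\sigma(X)-f(X)\big)\to2A_t-\int_0^t(f'\sigma)(X_s)\,\di s .
\]
If $|X|>1/m$ on an interval $[u,v]$, then $\sigma(X)-f(X)$ vanishes in a neighbourhood of $[u,v]$.
For large $n$ the left-hand side then takes the same value at $u$ and at $v$, and so
\[
A_v-A_u=\int_u^vb(X_s)\,\di s .
\]
As $m$ is arbitrary, a.s.\ we have $\frac{\di}{\di t}A_t=b(X_t)$ at every $t>0$ with $X_t\neq0$.
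By \eqref{e:occ}, this covers almost every $t$. Absolute continuity gives $A_t=\int_0^tb(X_s)\,\di s$.
\end{proof}

\subsection{Proof of Theorem \ref{t:equiv}}
\label{s:equiv}

Equations \eqref{e:strat} and \eqref{e:ito} say that the process $A$ in \eqref{e:form} equals $\frac12[\sigma(X),B]$
and $\int_0^\cdot b(X_s)\,\di s$, respectively. The theorem follows because these two expressions agree, whatever $A$ is.

\begin{lem}
\label{l:bracket}
For every process $X$ of the form \eqref{e:form}, the bracket $[\sigma(X),B]$ exists and
\[
[\sigma(X),B]_t=2\int_0^tb(X_s)\,\di s .
\]
\end{lem}

\begin{proof}
Fix $T>0$ and consider only $n$ for which the mesh of $D_n$ is at most $1$. Put $\gamma=\alpha/2$ and $\rho(y)=|y|^\gamma$, so that $\sigma=\rho^2$.

1. We show that the sums
\[
S_n=\sum_{t_k\in D_n,\ t_k<T}|\Delta_k\rho(X)|\,|\Delta_kB|
\]
are bounded in probability. Let $a_k$ be the variation of $A$ on $I_k=[t_k,t_{k+1}]$, and let
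\[
m_k=|\Delta_kB|+\sup_{r,s\in I_k}|M_r-M_s| .
\]
If $a_k\geq m_k$, the $k$-th summand is at most $a_k\sup_{s\leq T+1}\rho(X_s)$.
If $a_k<m_k$, the oscillation of $X$ on $I_k$ is at most $2m_k$. Applying \eqref{e:elem} with $y=X_s$ and $z=X_{t_k},X_{t_{k+1}}$,
we bound the summand by $4m_k^2|X_s|^{\gamma-1}$ for every $s\in I_k$ with $X_s\neq0$. Averaging over $s\in I_k$ and summing, we obtain
\begin{equation}
\label{e:Sn}
S_n\leq\sup_{s\leq T+1}\rho(X_s)\int_0^{T+1}|\di A_s|+4\int_0^{T+1}|X_s|^{\gamma-1}\xi^n_s\,\di s,
\qquad\xi^n=\sum_{t_k<T}\frac{m_k^2}{|I_k|}\,\bI_{I_k}.
\end{equation}
Choose $p>1$ with $p(1-\gamma)<1$, and let $q$ be the conjugate exponent. By \eqref{e:occ}, $|X|^{\gamma-1}\in L^p[0,T+1]$ a.s.
On the event $\Omega_N=\{\sup_{s\leq T+1}\sigma(X_s)\leq N\}$, the process $M$ coincides up to time $T+1$ with
$\int_0^\cdot(\sigma(X_s)\wedge N)\,\di B_s+\e W$. The Burkholder--Davis--Gundy inequality thus gives
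$\E[m_k^{2q}\,\bI_{\Omega_N}]\leq C|I_k|^q$ with $C=C(N,\e,q)$, whence
\[
\E\Big[\bI_{\Omega_N}\int_0^{T+1}|\xi^n_s|^q\,\di s\Big]\leq C\,(T+1).
\]
Since $\P(\Omega_N)\to1$, the norms of $\xi^n$ in $L^q[0,T+1]$ are bounded in probability. By \eqref{e:Sn} and H\"older's inequality, so are the $S_n$.

2. For $\delta>0$ let $f_\delta=\max\{\rho-\delta,0\}^2$. This function vanishes near the origin and has a locally Lipschitz derivative, so
$[f_\delta(X),B]_t=\int_0^t(f_\delta'\sigma)(X_s)\,\di s$. Moreover, $\sigma-f_\delta=\psi_\delta(\rho)$, where
$\psi_\delta(w)=2\int_0^w(u\wedge\delta)\,\di u$ has Lipschitz constant $2\delta$ on $[0,\infty)$. Therefore
\begin{align*}
\sup_{t\leq T}\Big|Q^n_t(\sigma(X))-2\int_0^tb(X_s)\,\di s\Big|
&\leq2\delta S_n+\sup_{t\leq T}\big|Q^n_t(f_\delta(X))-[f_\delta(X),B]_t\big|\\
&\quad+\int_0^T|(f_\delta'\sigma-2b)(X_s)|\,\di s .
\end{align*}
For fixed $\delta$, the second term tends to zero in probability as $n\to\infty$.
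As $\delta\to0$, the first term tends to zero in probability uniformly in $n$, by Step 1.
The third term tends to zero a.s.\ by \eqref{e:occ} and dominated convergence, because
$|f_\delta'\sigma|\leq2|b|$ and $f_\delta'\sigma\to2b$ pointwise. This proves the lemma.
\end{proof}

\begin{rem}
For solutions of \eqref{e:ito}, this identity is Lemma 4.1 of \cite{PavShe-23}. The proof in the arXiv version applies the It\^o formula of
\cite{FPSh-95} to $\sigma(\Phi_\e)$. That formula requires a locally square integrable derivative, which $\sigma(\Phi_\e)$ has only for $\alpha>1/2$.
The proof above covers all $\alpha\in(0,1)$. Its general scheme, a smooth approximation combined with a uniform bound on the sums,
is the usual one for such brackets and is found in \cite{FPSh-95}.
\end{rem}

\section{Proof of Theorem \ref{t:selection}}
\label{s:selection}

By Lemmas~\ref{l:ac} and~\ref{l:lamperti}, in both cases $X^\e=\Phi_\e(\beta^\e)$, where $\beta^\e$ is the Brownian motion \eqref{e:beta} built from $X^\e$.

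As $\e\to0$, monotone convergence gives $F_\e\to F_0$ pointwise. All these maps are increasing homeomorphisms of $\bR$, so
$\Phi_\e\to\Phi_0$ pointwise. The convergence is locally uniform, since the $\Phi_\e$ are monotone and $\Phi_0$ is continuous.
As $X^0=\Phi_0(B)$, it remains to show that $\beta^\e\to B$ in u.c.p.

We have $(G_\e-1)^2+H_\e^2=2(1-G_\e)$. Doob's inequality and the It\^o isometry give
\[
\E\sup_{t\leq T}|\beta^\e_t-B_t|^2\leq8\int_0^T\E\big[1-G_\e(\Phi_\e(\beta^\e_s))\big]\,\di s
=8\int_0^T\E\big[1-G_\e(\Phi_\e(B_s))\big]\,\di s,
\]
where the equality holds because $\beta^\e_s$ and $B_s$ have the same law. For each $s>0$, a.s.\ $\Phi_\e(B_s)\to X^0_s\neq0$,
and hence $G_\e(\Phi_\e(B_s))\to1$. Since $0\leq G_\e\leq1$, the right-hand side tends to zero by bounded convergence.\qed

\begin{thebibliography}{11}

\bibitem[Bafico and Baldi(1982)]{BaficoB-82}
R.~Bafico and P.~Baldi.
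Small random perturbations of Peano phenomena.
\emph{Stochastics}, 6:279--292, 1982.

\bibitem[Cardona and Pavlyukevich(2025)]{CarPav-25}
J.~E. Cardona and I.~Pavlyukevich.
Heterogeneous diffusion process with power-law nonlinearity.
arXiv:2512.01828, 2025.

\bibitem[Cherstvy et~al.(2013)]{CherstvyCM-13}
A.~G. Cherstvy, A.~V. Chechkin, and R.~Metzler.
Anomalous diffusion and ergodicity breaking in heterogeneous diffusion processes.
\emph{New Journal of Physics}, 15:083039, 2013.

\bibitem[F\"ollmer et~al.(1995)]{FPSh-95}
H.~F\"ollmer, P.~Protter, and A.~N. Shiryaev.
Quadratic covariation and an extension of It\^o's formula.
\emph{Bernoulli}, 1:149--169, 1995.

\bibitem[Girsanov(1962)]{Girsanov-62}
I.~V. Girsanov.
An example of non-uniqueness of the solution of the stochastic equation of K.~It\^o.
\emph{Theory of Probability and its Applications}, 7(3):325--331, 1962.

\bibitem[Karatzas and Shreve(1991)]{KarShr-91}
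I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}.
Springer, second edition, 1991.

\bibitem[Le~Gall(1983)]{LeGall-83}
J.-F. Le~Gall.
Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles.
In \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Mathematics 986, pages 15--31. Springer, 1983.

\bibitem[Pavlyukevich and Shevchenko(2020)]{PavShe-20}
I.~Pavlyukevich and G.~Shevchenko.
Stratonovich stochastic differential equation with irregular coefficients: Girsanov's example revisited.
\emph{Bernoulli}, 26(2):1381--1409, 2020.

\bibitem[Pavlyukevich and Shevchenko(2023)]{PavShe-23}
I.~Pavlyukevich and G.~Shevchenko.
Stochastic selection problem for a Stratonovich SDE with power non-linearity.
arXiv:2308.06646, 2023.

\bibitem[Protter(2004)]{Protter-04}
P.~E. Protter.
\emph{Stochastic Integration and Differential Equations}.
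Springer, second edition, 2004.

\bibitem[Revuz and Yor(2005)]{RevuzYor05}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, corrected printing, 2005.

\end{thebibliography}

\end{document}
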